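\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,xspace,algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nnz}{\operatorname{nnz}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\fd}{\textsc{FrequentDirections}\xspace}
\newcommand{\dsfd}{\textsc{DeterministicSFD}\xspace}
\newcommand{\DSh}{\textsc{DenseShrink}\xspace}
\newcommand{\CSh}{\textsc{ColumnShrink}\xspace}
\newcommand{\Sel}{\textsc{SelectColumns}\xspace}
\newcommand{\Red}{\textsc{Reduce}\xspace}
\newcommand{\Paragraph}[1]{\paragraph*{\sffamily\textbf{#1}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]

\title{Deterministic Frequent Directions for Sparse Matrices}
\author{Claude}
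\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a deterministic one-pass algorithm that computes an $\ell\times d$ sketch of a sparse matrix $A\in\R^{n\times d}$ in $O(d\ell)$ space and $O(\nnz(A)\ell+d\ell^2)$ time. The sketch meets the error bounds of Frequent Directions with no loss in the constants. This removes the randomness, the logarithmic factors, the accuracy loss and the $n\ell^2$ term from Sparse Frequent Directions. The last of these is also present in the best earlier deterministic bound. We then go below $\nnz(A)\ell$. For any fixed $\eps>0$, once $d$ exceeds a fixed power of $\ell$, a row with $s$ non-zeros can be processed deterministically in amortized time $O(s\min(s,\ell)+s\ell^\eps)$, with the same space and accuracy. Improving the term $s\min(s,\ell)$ would speed up the multiplication of a general sparse matrix by a dense one.
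\end{abstract}

\section{Introduction}

Term-document matrices, rating matrices and incidence matrices of graphs have many rows and few non-zeros in each row. When such a matrix $A$ arrives row by row and cannot be stored, one keeps a small sketch $B$ with $B^TB\approx A^TA$. The sketch then stands in for $A$ in principal component analysis and related tasks.

The \fd algorithm \cite{Lib13,GLPW16} is deterministic and has an asymptotically optimal tradeoff between space and error. For a sketch with $\ell$ rows it spends $O(d\ell)$ time on every input row, however sparse the row is. Ghashami, Liberty and Phillips \cite{GLP16} addressed this by collecting rows in a sparse buffer and compressing the buffer with a randomized power method. Their algorithm runs in expected time
\[
O\big(\nnz(A)\ell\log d+\nnz(A)\log(n/\delta)+n\ell^2+n\ell\log(n/\delta)\big).
\]
With probability $1-\delta$ it meets the error bounds of \fd with $\ell$ replaced by $6\ell/41$.

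This paper keeps the buffer and changes the compression. We select $O(\ell)$ \emph{columns} of the buffer and project the buffer onto their span. Selected columns stay sparse, so the selection can be made in rounds whose costs decrease geometrically. Moreover, all dense work is charged to columns, and a buffer has only $d$ of those, no matter how many rows it holds.

\subsection{Linear Algebra Notations}

We write $[X;Y]$ for vertical and $[X,Y]$ for horizontal concatenation, $X^\dagger$ for the pseudoinverse, and $\preceq$ for the semidefinite order. The singular values of $X$ are $\sigma_1(X)\ge\sigma_2(X)\ge\cdots$, extended by zeros, and $X_k$ is a best rank $k$ approximation. The matrix $\pi_{B_k}(A)$ is the projection of the rows of $A$ onto the top $k$ right singular vectors of $B$. Row $i$ of $A$ has $s_i\ge1$ non-zeros, and
\[
W_\ell(A)=\sum_i s_i\min(s_i,\ell)\le\nnz(A)\,\ell .
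\]

Let $\tau_k(X)=\|X-X_k\|_F^2$ and $\tau(X)=\tau_\ell(X)$. A \emph{$k$-deflation} is an orthogonal projection whose kernel has dimension at most $k$. Then $\tau_k(X)$ is the minimum of $\|QX\|_F^2$, and also of $\|XQ\|_F^2$, over $k$-deflations $Q$. Applying an optimal deflation of the larger matrix gives three facts.
\begin{itemize}
\item[(T1)] $\tau_k(X)+\tau_k(Y)$ is at most $\tau_k([X;Y])$, and at most $\tau_k([X,Y])$, whenever these are defined.
\item[(T2)] If $X^TX\preceq Y^TY$ or $XX^T\preceq YY^T$, then $\tau_k(X)\le\tau_k(Y)$.
\item[(T3)] If $0\preceq E\preceq X^TX$, then $\tr E\le k\|E\|_2+\tau_k(X)$.
\end{itemize}

As is customary for \fd, we count words of memory and exact arithmetic operations. An eigendecomposition of a symmetric $b\times b$ matrix is charged $O(b^3)$ time and $O(b^2)$ space.

\section{Matrix Sketching Prior Art}

\Paragraph{Column selection techniques}
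The barrier method of Batson, Spielman and Srivastava \cite{BSS12} yields deterministic column selection \cite{BDM14}, projection-cost preserving sketches \cite{CEMMP15} and stable rank approximations \cite{CNW16}. These constructions are offline, and their running times are not of the form $O(\nnz(A)\ell)$. Cohen, Musco and Pachocki \cite{CMP16} gave an online randomized barrier method, which was derandomized in \cite{BDMMUWZ20}. Our block-level subroutine is assembled from these ideas.

\Paragraph{Random projection techniques}
One can maintain $A^TA\Omega$ for a Gaussian $\Omega$ with $O(\ell)$ columns and return the Nystr\"om approximation \cite{TYUC17}. By the bounds of \cite{HMT11}, this gives error of the \fd type in $O(\nnz(A)\ell+d\ell^2)$ time, with high probability. A sparse $\Omega$, as in \cite{DMY25}, makes short rows cheaper at the price of logarithmic factors. These guarantees are probabilistic and require the input to be independent of $\Omega$.

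\Paragraph{Iterative sketching techniques}
Two results are closest to ours. Luo, Agarwal, Cesa-Bianchi and Langford \cite{LACL16} keep the \fd sketch in factored form and obtain deterministic time $O(\nnz(A)\ell+n\ell^2)$. This is the best deterministic bound we know of. Its second term dominates when the average row has fewer than $\ell$ non-zeros. The real data set in \cite{GLP16}, for example, has fewer than five per row.

Huang \cite{Hua19} gave randomized space-optimal algorithms for one prescribed rank $k$. They reach error $\eps\,\tau_k(A)$ in $O(\nnz(A)k)+\tilde O(\nnz(A))$ time, plus terms depending on the dimensions and on $k/\eps$. He also reduced matrix multiplication to covariance sketching. The guarantee of \cite{GLP16} covers all ranks up to $\Theta(\ell)$ at once, and for it Huang's leading term is $\nnz(A)\ell$.

\subsection{Main Results}

Our two deterministic algorithms return $B\in\R^{\ell\times d}$ with
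\begin{equation}\label{eq:main}
0\preceq A^TA-B^TB\preceq\Big(\sigma_{\ell+1}^2(A)+\frac{\|A-A_\ell\|_F^2}{\ell}\Big)I .
\end{equation}
This implies the bounds of \fd: for every $0\le k<\ell$,
\begin{equation}\label{eq:fd}
\|A^TA-B^TB\|_2\le\frac{\|A-A_k\|_F^2}{\ell-k},
\qquad
\|A-\pi_{B_k}(A)\|_F^2\le\frac{\ell}{\ell-k}\|A-A_k\|_F^2 .
\end{equation}
The table lists the amortized time for a row with $s$ non-zeros in a long stream. Space is $O(d\ell)$ except in the last line. The last two lines assume $d\ge\ell^{c}$, where $c$ depends only on $\eps$.

\begin{center}
\begin{tabular}{|l|c|l|}\hline
Algorithm & Deterministic & Time per row\\\hline
\fd \cite{Lib13} & yes & $O(d\ell)$\\
Ghashami, Liberty and Phillips \cite{GLP16} & no & $\tilde O(s\ell+\ell^2)$\\
Gaussian Nystr\"om \cite{HMT11,TYUC17} & no & $O(s\ell)$\\
Luo et al.\ \cite{LACL16} & yes & $O(s\ell+\ell^2)$\\\hline
Theorem~\ref{thm:main} & yes & $O(s\ell)$\\
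Theorem~\ref{thm:short} & yes & $O(s\min(s,\ell)+s\ell^\eps)$\\
Theorem~\ref{thm:short}, space $O(d\ell^{1+\eps})$ & yes & $O(s\min(s,\ell))$\\\hline
\end{tabular}
\end{center}

For rows of constant sparsity, the deterministic cost thus falls from $\ell^2$ to $\ell$ for all $d$, and to $\ell^\eps$ for large $d$. For a single rank $k$, Theorem~\ref{thm:rank} combines our subroutine with Huang's scheme and removes the polylogarithmic factors from the dependence on $\nnz(A)$. Section~\ref{sec:limits} explains why $s\min(s,\ell)$ is the natural target, and what remains open.

\section{Preliminaries}

\subsection{Frequent Directions}

We use the usual shrinking step with $3\ell$ rows, written so that it touches its input through only two matrix products.

\begin{algorithm}[H]
\caption{\DSh}
\begin{algorithmic}
\STATE \textbf{Input}: $X$ with $O(\ell)$ rows and $d$ columns
\STATE Compute $XX^T$, with eigenvalues $\sigma_1^2\ge\sigma_2^2\ge\cdots$ and orthonormal eigenvectors $u_1,u_2,\dots$
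\STATE $\theta=\sigma_{3\ell}^2(X)$
\STATE Let $T$ have the rows $\sqrt{1-\theta/\sigma_i^2}\;u_i^T$ for $i\le3\ell$ with $\sigma_i>0$
\STATE \textbf{return} $TX$
\end{algorithmic}
\end{algorithm}

A call takes $O(d\ell^2)$ time. The next lemma is the standard analysis \cite{GLPW16}.

\begin{lemma}\label{lem:fd}
Start with an empty $D$ and set $D=\DSh([D;F_t])$ for the successive blocks of $F=[F_1;F_2;\dots]$. At the end, $0\preceq F^TF-D^TD\preceq\frac{\tau(F)}{2\ell}I$.
\end{lemma}
\begin{proof}
Call $t$ subtracts from $X^TX$ a matrix $E_t$ with eigenvalues $\min(\sigma_i^2,\theta_t)$. So $0\preceq E_t\preceq\theta_tI$ and $\tr E_t\ge3\ell\theta_t$. Put $\Delta=\sum_t\theta_t$ and $E=\sum_tE_t=F^TF-D^TD$. Then $\|E\|_2\le\Delta$, and (T3) gives $3\ell\Delta\le\tr E\le\ell\Delta+\tau(F)$.
\end{proof}

\subsection{Barrier Sampling}

We need a sparsifier that costs quadratic time per vector and also preserves one linear function of the weights. We obtain it by applying conditional expectations to the sampling rule of \cite{CMP16}; compare \cite{BDMMUWZ20}.

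\begin{lemma}\label{lem:barrier}
Let $v_1,\dots,v_b\in\R^h$ satisfy $\sum_jv_jv_j^T\preceq I$ and $\sum_j\|v_j\|^2\le K$, where $K>0$. Let $q_j\ge0$ satisfy $\sum_jq_j\le1$, and let $0<\eps\le1/2$. In $O(bh^2)$ time and $O(b+h^2)$ additional space one can deterministically find weights $w_j\ge0$, at most $32K/\eps^3$ of them non-zero, such that
\[
\Big\|\sum_j(w_j-1)v_jv_j^T\Big\|_2\le\eps
\qquad\text{and}\qquad
\sum_jw_jq_j\le1+\eps .
\]
\end{lemma}
\begin{proof}
Put $\gamma=4/\eps$ and $L=16K/\eps^2$. We fix the weights in order. After $j$ steps, let
\begin{align*}
G_\pm&=\frac\eps2I+\sum_{i\le j}\Big(\frac\eps2\pm(w_i-1)\Big)v_iv_i^T,
\qquad R=\sum_{i>j}v_iv_i^T,\\
\Phi&=\#\{i\le j:w_i>0\}+\gamma\tr\big(R(G_+^{-1}+G_-^{-1})\big)
+\frac L\eps\Big(\sum_{i\le j}w_iq_i+\sum_{i>j}q_i\Big).
\end{align*}
Initially $\Phi\le L+L/\eps$. We show that each step can keep $G_\pm$ positive definite without increasing $\Phi$.

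Let $v$ be the next vector. If $v=0$, give it weight $0$. Otherwise put $y_\pm=v^TG_\pm^{-1}v$ and $p=\min(1,\gamma(y_++y_-))$. Consider the random weight $w$ that equals $1/p$ with probability $p$ and is $0$ otherwise. Fix a sign, and write $G=G_\pm$, $y=y_\pm$ and $x=\eps/2\pm(w-1)$. The new matrix is $G+xvv^T$. When $1+xy>0$ it is positive definite, and
\[
(G+xvv^T)^{-1}=G^{-1}-\frac{x}{1+xy}\,G^{-1}vv^TG^{-1}.
\]
If $p=1$, then $x>0$ and the inverse decreases. If $p<1$, then $y\le p/\gamma$ and $|x|\le2/p$, so $|xy|\le1/2$ for both values of $w$. Also $\E x=\eps/2$ and $\E x^2=\eps^2/4+1/p-1\le1/p$. Hence
\[
\E\,\frac{x}{1+xy}\ge\E[x-2x^2y]\ge\frac\eps2-\frac2\gamma=0 .
\]
In both cases $\E(G+xvv^T)^{-1}\preceq G^{-1}$.

The first term of $\Phi$ grows by $p$ in expectation. Since $R$ loses $vv^T$, the second drops by at least $\gamma(y_++y_-)\ge p$ in expectation. The third keeps its expectation. So some possible value of $w$ does not increase $\Phi$, and we take it. Maintaining $R$ and $G_\pm^{-1}$, and evaluating $\Phi$ at both values, costs $O(h^2)$ per step.

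At the end, $G_\pm\succ0$ gives the spectral bound. The inequality $\Phi\le L+L/\eps$ gives $\sum_jw_jq_j\le1+\eps$ and bounds the number of non-zero weights by $2L/\eps$.
\end{proof}

\section{Deterministic Sparse Frequent Directions}

Algorithm~\ref{alg:main} buffers rows as in \cite{GLP16}, but places no limit on the number of rows in the buffer. Each full buffer is compressed by \CSh and merged into a dense sketch.

\begin{algorithm}[H]
\caption{\dsfd}\label{alg:main}
\begin{algorithmic}
\STATE \textbf{Input}: $A\in\R^{n\times d}$, an integer $1\le\ell\le d$
\STATE Let $D$ and $A'$ be empty
\FOR{each row $a$ of $A$}
\STATE $A'=[A';a]$
\IF{$\nnz(A')\ge d\ell$ \textbf{or} $a$ is the last row}
\STATE $B'=\CSh(A',\ell)$
\STATE $D=\DSh([D;B'])$, and empty $A'$
\ENDIF
\ENDFOR
\STATE \textbf{return} $B=\Sigma_\ell V_\ell^T$, formed from the top $\ell$ singular values and right singular vectors of $D$
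\end{algorithmic}
\end{algorithm}

\begin{algorithm}[H]
\caption{\CSh}
\begin{algorithmic}
\STATE \textbf{Input}: a sparse matrix $A'$ with $d$ columns, an integer $1\le\ell\le d$
\STATE Let $C$ consist of the columns of $A'$ kept by $\Sel(A',\ell)$, without their weights
\STATE \textbf{return} $B'=((C^TC)^\dagger)^{1/2}\,C^TA'$
\end{algorithmic}
\end{algorithm}

\Sel relies on a subroutine $\Red(X,\eta)$, given in Lemma~\ref{lem:reduce}. It keeps and rescales at most $c_0\ell/\eta^3$ columns of $X$, where $c_0=64\cdot12^3$. We apply it in merge-and-reduce rounds with summable errors, a device familiar from the deterministic construction of $\eps$-approximations \cite{CM96}. The parameters of round $j\ge0$ are
\[
\eta_j=2^{-j}/20,\qquad m_j=c_0\ell/\eta_j^3=8^jm_0,\qquad b_j=256\,m_j .
\]
A column with $z$ non-zeros has \emph{class} $0$ if $z\le\ell$, and class $u\ge1$ if $2^{u-1}\ell<z\le2^u\ell$. The classes are treated separately, so that discarding columns also discards a comparable share of the non-zeros.

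\begin{algorithm}[H]
\caption{\Sel}
\begin{algorithmic}
\STATE \textbf{Input}: a sparse matrix $A'$, an integer $\ell$
\FOR{each non-empty class $u$}
\STATE Let $X$ hold the columns of class $u$, and set $j=0$
\WHILE{$X$ has $N>b_j$ columns}
\STATE Split $X$ into $\lceil N/b_j\rceil$ blocks of at most $b_j$ columns
\STATE Replace each block $Y$ by $\Red(Y,\eta_j)$, and set $j=j+1$
\ENDWHILE
\STATE $X^{(u)}=\Red(X,\eta_0)$
\ENDFOR
\STATE \textbf{return} $\Red([X^{(0)},X^{(1)},\dots],\eta_0)$
\end{algorithmic}
\end{algorithm}

\begin{theorem}[main result]\label{thm:main}
For every $A\in\R^{n\times d}$ and $1\le\ell\le d$, \dsfd makes one pass over the rows of $A$ and returns $B\in\R^{\ell\times d}$ satisfying \eqref{eq:main} and \eqref{eq:fd}. It is deterministic, uses $O(d\ell)$ space, and runs in time
\[
O(\nnz(A)\ell+d\ell^2).
\]
\end{theorem}

The second term is the cost of one dense shrinking step. It is dominated by the first as soon as $A$ has as many non-zeros as the sketch has entries. The next three subsections prove the theorem.

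\subsection{Reducing a Block of Columns}

For $\beta\ge1$, call $X'$ a \emph{$\beta$-proxy} for $X$ if it is obtained by deleting and positively rescaling columns of $X$, and it has the following two properties.
\begin{itemize}
\item Property 1: $XX^T\preceq X'X'^T+(\beta-1)\frac{\tau(X)}{\ell}I$.
\item Property 2: $\|QX'\|_F^2\le\beta\|QX\|_F^2$ for every $\ell$-deflation $Q$.
\end{itemize}
Property 1 bounds the error. Property 2, a one-sided form of projection-cost preservation \cite{CEMMP15}, controls the growth of $\tau$ from round to round. Neither depends on the order of the columns, and both weaken as $\beta$ grows.

\begin{lemma}\label{lem:compose}
If $X'$ and $Y'$ are $\beta$-proxies for $X$ and $Y$, then $[X',Y']$ is a $\beta$-proxy for $[X,Y]$. A $\beta_2$-proxy for a $\beta_1$-proxy for $X$ is a $\beta_1\beta_2$-proxy for $X$.
\end{lemma}
\begin{proof}
For the first claim, add the inequalities and use (T1). For the second, Property 2 is immediate. The intermediate matrix $X'$ has $\tau(X')\le\beta_1\tau(X)$ by its own Property 2. So the coefficient in Property 1 is at most $(\beta_1-1)+(\beta_2-1)\beta_1=\beta_1\beta_2-1$.
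\end{proof}

\begin{lemma}[\Red]\label{lem:reduce}
Let $X$ have $b$ columns, and let $0<\eta\le1$. Given $X^TX$, one can deterministically find the column indices and weights of a $(1+\eta)$-proxy for $X$ with at most $c_0\ell/\eta^3$ columns. This takes $O(b^3)$ time and $O(b^2)$ space.
\end{lemma}
\begin{proof}
Assume $X\ne0$, and let $X=U\Sigma V^T$ be its compact SVD, with $\Sigma$ invertible. We compute only $\Sigma$ and $V$, from $X^TX$. Put $\eps=\eta/12$, $\lambda=\tau(X)/\ell$, and
\[
v_j=(\Sigma^2+\lambda I)^{-1/2}\Sigma V^Te_j,
\qquad
q_j=\frac{\|(X-X_\ell)e_j\|^2}{\tau(X)}=\frac{\sum_{i>\ell}\sigma_i^2V_{ji}^2}{\tau(X)},
\]
with $q_j=0$ if $\tau(X)=0$. Then $\sum_jv_jv_j^T=\Sigma^2(\Sigma^2+\lambda I)^{-1}\preceq I$. The first $\ell$ diagonal entries of this matrix sum to at most $\ell$. If there are further entries, then $\lambda>0$ and they sum to at most $\tau(X)/\lambda=\ell$.

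Apply Lemma~\ref{lem:barrier} with $K=2\ell$. Let $X'$ be $X\diag(w/(1-\eps))^{1/2}$ with the columns of weight zero removed. It has at most $64\ell/\eps^3=c_0\ell/\eta^3$ columns. Put $\Gamma=X\diag(w)X^T-XX^T$. Since $Xe_j=U(\Sigma^2+\lambda I)^{1/2}v_j$, we have
\begin{equation}\label{eq:gamma}
-\eps(XX^T+\lambda I)\preceq\Gamma\preceq\eps(XX^T+\lambda I).
\end{equation}
The left inequality gives $XX^T\preceq X'X'^T+\frac{\eps}{1-\eps}\lambda I$, which implies Property 1.

For Property 2, let $Q$ be an $\ell$-deflation, and let $Q_0$ be the $\ell$-deflation with $Q_0X=X-X_\ell$ whose kernel is the column space of $X_\ell$. Let $Z$ be the orthogonal projection onto $\ker Q+\ker Q_0$. Then $Z_1=Z-(I-Q)$ and $Z_0=Z-(I-Q_0)$ are orthogonal projections of rank at most $\ell$, and
\[
Z_1\preceq Q,\qquad Z_0\preceq Q_0,\qquad Q=Q_0-Z_0+Z_1 .
\]
Recall that $\lambda\ell=\tau(X)=\|Q_0X\|_F^2\le\|QX\|_F^2$. The bound on $\sum_jw_jq_j$ gives $\tr(Q_0\Gamma)\le\eps\tau(X)$. For $i=0,1$, inequality \eqref{eq:gamma} gives
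\[
|\tr(Z_i\Gamma)|\le\eps(\|Z_iX\|_F^2+\lambda\ell)\le2\eps\|QX\|_F^2 .
\]
So $\tr(Q\Gamma)\le5\eps\|QX\|_F^2$, and $\|QX'\|_F^2\le\frac{1+5\eps}{1-\eps}\|QX\|_F^2\le(1+\eta)\|QX\|_F^2$.
\end{proof}

\subsection{Space Usage and Runtime Analysis}

\begin{lemma}\label{lem:time}
If $A'$ has $m$ non-zeros and no zero rows, then $\CSh(A',\ell)$ takes $O(m\ell+d\ell^2)$ time and $O(m+d\ell)$ space. Its output has at most $m_0=O(\ell)$ rows.
\end{lemma}
\begin{proof}
Store each column as a list sorted by row index. Bucketing does this in $O(m+d)$ time. Put $\bar d=d+m/\ell$, and let $d_u$ be the number of columns of class $u$. Then
\begin{equation}\label{eq:classes}
\sum_ud_u2^u\le d+2m/\ell\le2\bar d .
\end{equation}
We show that the time is $O(\bar d\ell^2)$ and the space is $O(\bar d\ell)$.

\emph{Within a class.} Let $N_j$ be the number of columns of class $u$ that enter round $j$. If $N_j>b_j$, then $N_{j+1}\le m_j\lceil N_j/b_j\rceil\le N_j/128$. Since $b_j=8^jb_0$ and $b_0=O(\ell)$,
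\[
N_jb_j=O(16^{-j}d_u\ell)\qquad\text{and}\qquad N_jb_j^2=O(2^{-j}d_u\ell^2).
\]
Regard the call that produces $X^{(u)}$ as a last round with a single block. In round $j$ every block has at most $b_j$ columns, so the Gram matrices of the blocks have at most $N_jb_j$ entries in total. Each entry is an inner product of two sorted lists of length at most $2^u\ell$. The calls to \Red take a further $O(N_jb_j^2)$ time. Summing over $j$, class $u$ takes $O(d_u2^u\ell^2)$ time and $O(d_u\ell)$ working space. By \eqref{eq:classes}, all classes together take $O(\bar d\ell^2)$ time.

\emph{Across classes.} The matrix $X^{(u)}$ has at most $\min(m_0,d_u)\le\min(m_0,2\bar d\,2^{-u})$ columns. So the final call receives $b=O(\ell\log(2\bar d/\ell))$ columns. As $\bar d\ge\ell$, we get $b^2=O(\bar d\ell)$ and $b^3=O(\bar d\ell^2)$.

It remains to form the Gram matrix of these columns. Keep an array indexed by the at most $m$ rows, initially zero. For each surviving column, of class $u$ say, copy it into the array. Compute its inner products with all surviving columns of class at most $u$ by scanning their lists, and then erase the copied entries. This costs $O(\sum_{u'\le u}m_02^{u'}\ell)=O(2^u\ell^2)$ for the column, and $O(\bar d\ell^2)$ in total by \eqref{eq:classes}.

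\emph{The projection.} The matrix $C$ has at most $m_0$ columns. Summing outer products of rows gives $C^TA'$ in $O(m\ell+d\ell)$ time, and $C^TC$ is a submatrix of it. The remaining dense operations take $O(d\ell^2)$ time.
\end{proof}

Each buffer of \dsfd has at most $2d\ell$ non-zeros, so it is compressed and merged in $O(d\ell^2)$ time and $O(d\ell)$ space. There are at most $\nnz(A)/(d\ell)+1$ buffers, and the final SVD takes $O(d\ell^2)$ time. This proves the resource bounds of Theorem~\ref{thm:main}.

\subsection{Error Analysis}

We first bound the error on one buffer, and then on the whole stream.

\begin{lemma}\label{lem:buffer}
The output of $\CSh(A',\ell)$ satisfies
\begin{equation}\label{eq:buffer}
0\preceq A'^TA'-B'^TB'\preceq\frac{\tau(A')}{2\ell}I .
\end{equation}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:compose}, \Sel returns a $\beta$-proxy $X'$ for $A'$ with
\[
\beta=(1+\eta_0)^2\prod_{j\ge0}(1+\eta_j)\le e^{4\eta_0}<5/4 .
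\]
Let $P=C(C^TC)^\dagger C^T$ be the projection onto the span of the selected columns. Then $A'^TA'-B'^TB'=A'^T(I-P)A'\succeq0$. The norm of this matrix equals $\|(I-P)A'A'^T(I-P)\|_2$. Since $(I-P)X'=0$, Property 1 bounds it by $\tau(A')/(4\ell)$.
\end{proof}

\begin{lemma}\label{lem:stream}
Partition the rows of $A$ into buffers $A'_t$ in any way, and let each $B'_t$ satisfy \eqref{eq:buffer} for $A'_t$. If the $B'_t$ are merged and truncated as in Algorithm~\ref{alg:main}, then $B$ satisfies \eqref{eq:main} and \eqref{eq:fd}.
\end{lemma}
\begin{proof}
Let $F=[B'_1;B'_2;\dots]$. Summing \eqref{eq:buffer} and using (T1) gives $0\preceq A^TA-F^TF\preceq\frac{\tau(A)}{2\ell}I$. By (T2) we have $\tau(F)\le\tau(A)$, so Lemma~\ref{lem:fd} yields
\[
0\preceq A^TA-D^TD\preceq\frac{\tau(A)}{\ell}I .
\]
Truncation removes a positive semidefinite matrix of norm $\sigma_{\ell+1}^2(D)\le\sigma_{\ell+1}^2(A)$. This proves \eqref{eq:main}.

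For $k<\ell$ we have $\tau_k(A)\ge(\ell-k)\sigma_{\ell+1}^2(A)+\tau(A)$, which gives the first bound in \eqref{eq:fd}. For the second, let $V$ and $V_*$ hold the top $k$ right singular vectors of $B$ and of $A$. Then
\[
\|AV\|_F^2\ge\|BV\|_F^2\ge\|BV_*\|_F^2\ge\|AV_*\|_F^2-\frac{k\,\tau_k(A)}{\ell-k}.
\]
Subtracting both ends from $\|A\|_F^2$ gives the claim.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Faster Variants}

\subsection{Short Rows}

When every row of the buffer is short, only $O(\ell^2)$ columns need to be considered for selection. The remaining bottleneck is dense multiplication of very oblong matrices, for which we use a classical result.

\begin{fact}[Lotti and Romani \cite{LR83}]\label{fact:lr}
The exponent of rectangular matrix multiplication satisfies $\omega(1,1,a)-a\to1$ as $a\to\infty$. So for every $\eps>0$ there is an integer $a$ such that products of shape $(\ell\times\ell)\cdot(\ell\times\ell^a)$ and $(\ell\times\ell^a)\cdot(\ell^a\times\ell)$ take $O(\ell^{a+1+\eps})$ arithmetic operations.
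\end{fact}

Suppose that $\eps<1$ and $d\ge\ell^{a+1}$. Cutting the long dimension into pieces of length $\ell^a$, any product with dimensions $O(\ell)$, $O(\ell)$ and $d$ takes $O(d\ell^{1+\eps})$ time and $O(d\ell)$ space.

\begin{theorem}\label{thm:short}
For every $\eps\in(0,1)$ there is a constant $c$ such that the following holds for all $d\ge\ell^c$ and $1\le r\le\ell^\eps$. A deterministic one-pass algorithm returns $B\in\R^{\ell\times d}$ satisfying \eqref{eq:main} and \eqref{eq:fd}, in $O(rd\ell)$ space and in time
\[
O\big(W_\ell(A)+\nnz(A)\,\ell^\eps/r+d\ell^2\big).
\]
\end{theorem}

The choices $r=1$ and $r=\ell^\eps$ give the last two lines of the table. The proof separates heavy columns from light ones by their norms.

\begin{lemma}\label{lem:heavy}
Suppose that each row of $A'$ has at most $\ell$ non-zeros. Let $H$ consist of the $\min(d,5\ell^2)$ columns of $A'$ of largest norm, and let $L$ consist of the others. Then $\|L\|_2^2\le\tau(A')/(4\ell)$.
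\end{lemma}
\begin{proof}
If a matrix $Y$ has at most $\ell$ non-zeros per row, then Cauchy--Schwarz in each row gives $\|Yx\|^2\le\ell\sum_jx_j^2\|Ye_j\|^2$. Hence $\|Y\|_2^2\le\ell\max_j\|Ye_j\|^2$.

We may assume $L\neq0$. Then $H$ has $5\ell^2$ columns, and their smallest squared norm $\theta$ is positive. The bound above gives $\|L\|_2^2\le\ell\theta$. Let $\bar H$ be $H$ with its columns scaled to unit norm. Then $\|\bar H\|_2^2\le\ell$, so
\[
\tau(\bar H)\ge\|\bar H\|_F^2-\ell\|\bar H\|_2^2\ge4\ell^2 .
\]
Since $\theta\bar H\bar H^T\preceq HH^T\preceq A'A'^T$, (T2) gives $\tau(A')\ge4\ell^2\theta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
Take $c=\max(5,a+1)$, with $a$ from Fact~\ref{fact:lr}. We keep two buffers, which feed the same dense sketch $D$. Rows with more than $\ell$ non-zeros go to the first and are treated as in Algorithm~\ref{alg:main}. Each such row contributes $s_i\ell$ to $W_\ell(A)$, so together they take $O(W_\ell(A)+d\ell^2)$ time.

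The other rows go to the second buffer, which is flushed when it reaches $rd\ell$ non-zeros or the stream ends. To flush it, form $H$ and $L$ as in Lemma~\ref{lem:heavy}, and let $C$ consist of the columns kept by $\Red(H,1/4)$. Compute $B'$ from $C$ as in \CSh, and merge it into $D$.

\emph{Error.} Let $P$ be the projection onto the span of $C$. By Property 1, (T1) and Lemma~\ref{lem:heavy},
\[
\|(I-P)A'\|_2^2\le\|(I-P)H\|_2^2+\|L\|_2^2\le\frac{\tau(H)}{4\ell}+\frac{\tau(A')}{4\ell}\le\frac{\tau(A')}{2\ell}.
\]
So \eqref{eq:buffer} holds, and Lemma~\ref{lem:stream} applies.

\emph{Cost.} We find $H$ in $O(\nnz(A')+d)$ time by linear-time selection. Both $H$ and $C$ are column submatrices of $A'$, so row $i$ contributes at most $s_i^2$ terms to each of $H^TH$ and $C^TA'$. These products therefore take $O(W_\ell(A')+\ell^4+d\ell)$ time. The call to \Red takes $O(\ell^6)=O(d\ell)$ time and $O(\ell^4)$ space.

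What remains is $O(\ell^3)$ work on small matrices and three products with dimensions $O(\ell)$, $O(\ell)$ and $d$. One forms $B'$, and two occur in \DSh. They take $O(d\ell^{1+\eps})$ time by Fact~\ref{fact:lr}. The second buffer is flushed at most $\nnz(A)/(rd\ell)+1$ times, which gives the stated bound.
\end{proof}

\subsection{A Single Target Rank}

If accuracy is needed only relative to one rank $k\ll\ell$, randomization can save more. Huang \cite{Hua19} splits each buffer into a part of rank $O(k)$, which is kept, and a residual, which is subsampled. We follow that scheme and use \CSh for the split.

\begin{theorem}\label{thm:rank}
Let $A$ have integer entries, let $1\le k\le\ell\le d$, and let $\delta\in(0,1)$. A randomized one-pass algorithm returns $D$ with at most $3\ell$ rows such that $\|A^TA-D^TD\|_2\le5\|A-A_k\|_F^2/\ell$ with probability at least $1-\delta$. It uses $O(d\ell)$ space and runs in time
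\[
O\big(\nnz(A)k+\delta^{-1}dk\ell^3\log(2+\|A\|_F)\big).
\]
\end{theorem}
\begin{proof}
Use buffers as in Algorithm~\ref{alg:main}, but compute $B'_t=\CSh(A'_t,k)$. Let $P_t$ be the associated projection, and put
\[
R_t=(I-P_t)A'_t,\qquad \rho_t=\|R_t\|_F^2=\|A'_t\|_F^2-\|B'_t\|_F^2,\qquad \rho=\sum_t\rho_t .
\]
Then $A'^T_tA'_t=B'^T_tB'_t+R_t^TR_t$. Lemma~\ref{lem:buffer} with parameter $k$ and (T3) give $\rho_t\le2\tau_k(A'_t)$. So $\rho\le2\tau_k(A)$ by (T1).

Let $\mu=6\ell^2/\delta$. If $\rho_t>0$, put $\mu_t=\lceil\mu\rho_t/(\rho_1+\dots+\rho_t)\rceil$, and let $Y_t$ have $\mu_t$ rows $g^TR_t/\sqrt{\mu_t}$ for independent uniform sign vectors $g$. Otherwise $Y_t$ is empty. Feed the rows of $B'_t$ and $Y_t$ to \DSh, $\ell$ rows at a time. Let $F$ be the matrix of all rows fed, and return the final $D$.

\emph{Error.} We have $\E Y_t^TY_t=R_t^TR_t$ and $\E\|R_t^Tg\|^4\le3\rho_t^2$. By independence, both $\E\|F^TF-A^TA\|_F^2$ and the variance of $\sum_t\|Y_t\|_F^2$ are at most
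\[
\sum_{t:\rho_t>0}3\rho_t^2/\mu_t\le3\rho^2/\mu .
\]
By Markov's and Chebyshev's inequalities, with probability at least $1-\delta$ we have both $\|F^TF-A^TA\|_2\le\rho/\ell$ and $\sum_t\|Y_t\|_F^2\le2\rho$. Since $\sum_tB'^T_tB'_t\preceq A^TA$, the latter gives $\tau(F)\le\tau_k(F)\le\tau_k(A)+2\rho\le5\tau_k(A)$. By Lemma~\ref{lem:fd}, the total error is at most $(2+5/2)\tau_k(A)/\ell$.

\emph{Cost.} By Lemma~\ref{lem:time}, each buffer is split in $O(d\ell k)$ time and $O(d\ell)$ space. A row $g^TR_t=g^TA'_t-g^TC((C^TC)^\dagger)^{1/2}B'_t$ takes $O(d\ell)$ time to form. Every row takes $O(d\ell)$ amortized time to merge. Let $\rho_*$ be the first positive $\rho_t$, if there is one. Then $\sum_t\mu_t$ is at most the number of buffers plus $\mu(1+\ln(\rho/\rho_*))$.

Now $\rho_*$ is at least the squared distance of some integer column from a subspace that does not contain it and is spanned by $O(k)$ integer columns. That squared distance is a ratio of positive integer Gram determinants. By Hadamard's inequality it is at least $(2+\|A\|_F)^{-O(k)}$. As $\rho\le\|A\|_F^2$, we get $\ln(\rho/\rho_*)=O(k\log(2+\|A\|_F))$. Summing over the at most $\nnz(A)/(d\ell)+1$ buffers gives the time bound.
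\end{proof}

The gain over \cite{Hua19} is in the term that grows with $\nnz(A)$. We claim no improvement in the additive term.

\section{Limits and Open Questions}\label{sec:limits}

It is natural to ask for \eqref{eq:fd} in time $\tilde O(\nnz(A))+d\poly(\ell)$. The reduction of Huang \cite{Hua19}, applied to rows of a given length, shows what this would entail.

\begin{fact}\label{fact:reduction}
Let $\ell\ge2$ and $q=\min(s,\ell-1)$. Let $X$ be an integer matrix with $n$ rows and $s$ non-zeros in each, and let $Y$ be an $n\times q$ integer matrix. There is a matrix $A$ with at most $2s$ non-zeros per row such that $X^TY$ can be recovered in $O(d\ell q)$ time from any $B\in\R^{\ell\times d}$ satisfying \eqref{eq:fd}. Here $d$ is the number of columns of $[X,Y]$.
\end{fact}
\begin{proof}
Take $A=[X,wY]$ with $w=2\|X\|_F^2+1$. Then $\tau_q(A)\le\|X\|_F^2<w/2$. By \eqref{eq:fd} with $k=q$, every entry of $B^TB$ differs by less than $w/2$ from the corresponding entry of $A^TA$. Compute the off-diagonal block of $B^TB$, divide it by $w$, and round.
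\end{proof}

The direct method computes $X^TY$ in $\Theta(nsq)=\Theta(W_\ell(A))$ operations. So an algorithm that beats $W_\ell(A)$ for all sparsity patterns, even a randomized one with unlimited space, would beat the direct method for sparse-times-dense multiplication. This is a barrier and not an unconditional lower bound. Savings are possible for sufficiently dense patterns, by Fact~\ref{fact:lr}. Alman and Vassilevska Williams \cite{AV26} recently obtained further savings for the related problem of computing prescribed entries of a thin product. We know of no polynomial saving that applies to arbitrary patterns.

Short of such an advance, the natural goal is a deterministic algorithm with $O(d\ell)$ space and $O(W_\ell(A))+d\poly(\ell)$ time on all inputs. Theorem~\ref{thm:short} reaches this goal when $d\ge\ell^c$ and the rows have at least $\ell^\eps$ non-zeros. For shorter rows it loses a factor of at most $\ell^\eps$, in time or in space. For $d<\ell^c$ it applies after padding with zero columns, which costs $\poly(\ell)$ additional space. We do not know how to remove these two losses. Finally, our constants are large and untuned, and we make no claim about finite precision or practical speed.

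\end{document}
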